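\documentclass[onecolumn,prl,amsmath,amssymb]{revtex4-1}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\btau}{\boldsymbol{\tau}}

\begin{document}

\title{A cascade of half-vortex ground states in trapped condensates with strong spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the ground states of a harmonically trapped 2D Bose-Einstein condensate with isotropic spin-orbit coupling $\kappa\gg1$ and weak spin-independent repulsion $g$. The two known half-vortex phases are the first members of a sequence whose length diverges with $\kappa$. Angular momentum $j$ gives way to $j+1$ at $g\simeq2\pi^2j(j+1)/\kappa^2$, and the first of these transitions is not direct. Half-vortices give the ground-state energy up to $g\sim1/\kappa$, within a logarithmic factor, and are overtaken beyond that scale. At small fixed $g$ and large $\kappa$ the ground state is not the lattice with three or six momentum peaks. These results are proved for the full Gross-Pitaevskii functional.
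\end{abstract}

\maketitle

\paragraph{Introduction.}
Laser dressing allows neutral atoms to experience gauge fields, including spin-orbit coupling (SOC)~\cite{Lin,Goldman}. An isotropic SOC places the dispersion minimum on a ring in momentum space, so that even weak interactions decide how bosons condense. Without a trap they select one point of the ring or two opposite points~\cite{Wang}. A trap quantizes the motion along the ring and favors a half-quantum vortex~\cite{Stanescu,Wu}.

Sinha, Nath and Santos~\cite{Sinha} computed the phase diagram of the trapped gas. For growing repulsion they found two half-vortex phases, HV(1/2) and HV(3/2), a lattice with six momentum peaks, and a stripe phase. They reported a sudden jump between the half-vortices at $g\simeq2.35\,(2\pi/\kappa^2)$, and concluded that for strong SOC the lattice reaches almost to $g=0$. Similar phases were found in Ref.~\cite{Hu}, and symmetry-breaking soft modes of HV(1/2) in Ref.~\cite{Ram12}. Chen {\it et al.}~\cite{Chen} explained the weak-coupling phases with a model on the ring, whose singular interaction kernels they regularized by numerical matching. Higher windings are known under rotation~\cite{Xu} and in few-body spectra~\cite{Ram13}, but to our knowledge not as ground states of this condensate at rest.

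In this Letter we show that the diagram is different when the SOC is strong enough. We evaluate the interaction on the ring with controlled errors, and find that it is diagonal in the Fourier modes of a density and a pseudo-spin built from opposite momenta. This allows us to minimize over all states. We obtain a cascade HV(1/2), HV(3/2), HV(5/2), \dots\ with boundaries in closed form, and a narrow intermediate phase at the first boundary. We then locate the scale at which half-vortices stop being optimal, and exclude the six-peak lattice at weak coupling.

\paragraph{Model.}
In oscillator units, a ground state minimizes
\begin{equation}
E[\Psi]=\langle\Psi,h\Psi\rangle+\frac g2\int|\Psi|^4d^2r,\qquad
h=\tfrac12(\boldsymbol{\sigma}\cdot{\bf p}-\kappa)^2+\tfrac12r^2,
\end{equation}
among normalized two-component spinors. This is the functional of Ref.~\cite{Sinha}, shifted by $\kappa^2/2$. The minimum $E_0$ is attained because the trap provides compactness (see, e.g., Ref.~\cite{Bao}).

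The operator $h$ commutes with $J=L_z+\sigma_z/2$ and with time reversal, $T\Psi=i\sigma_y\bar\Psi$, and $TJ=-JT$. At every point $T\Psi$ is orthogonal to $\Psi$ and has the same length. Hence the Kramers transformations~\cite{Hu,Zhou}
\begin{equation}
\Psi\to\alpha\Psi+\alpha'T\Psi,\qquad|\alpha|^2+|\alpha'|^2=1,
\label{kramers}
\end{equation}
preserve the density and the energy. We call a state HV($j$), $j=1/2,3/2,\dots$, if one of these transformations turns it into an eigenstate of $J$ with eigenvalue $j$.

Throughout, $\kappa$ exceeds a sufficiently large absolute constant, and $C,c$ denote positive absolute constants. We write
\[
\ell=\ln\kappa,\qquad G=g\kappa^2/\pi^2,\qquad\Gamma=1+G,
\]
and rescale the energy as
\[
\cE=\kappa^2(E-\tfrac12)=\cK+\tfrac{\pi^2}{2}G\|\Psi\|_4^4,\qquad
\cK=\kappa^2\langle\Psi,(h-\tfrac12)\Psi\rangle,
\]
with minimum $\cE_0$. A normalized state is called {\it low} if $\cE\le3\Gamma\ell$. Norms without a subscript are $L^2$ norms, and $\|\Psi\|_h^2=\langle\Psi,h\Psi\rangle$. On the circle we use the measure $d\varphi/2\pi$, and $f_m$ are the Fourier coefficients of $f$.

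\paragraph{Non-interacting solution.}
We first need the known ring spectrum~\cite{Stanescu,Sinha} with error bounds. Let $\phi_j$ be the lowest eigenstate of $h$ with $J=j$. For $|j|\le\kappa$ its energy is
\begin{equation}
\frac12+\frac{j^2}{2\kappa^2}\left[1+O(\kappa^{-2})\right],
\label{spec}
\end{equation}
and all other eigenvalues of $h$ exceed $0.9$.

To see this, take radial cutoffs in momentum space with $\zeta_1^2+\zeta_2^2=1$ and $|\nabla\zeta_i|\le C/\kappa$, where $\zeta_1=1$ for $|p-\kappa|\le\kappa/4$ and $\zeta_1=0$ for $|p-\kappa|\ge\kappa/2$. On the support of $\zeta_2$ the SOC term is at least $\kappa^2/32$. The IMS localization formula~\cite{IMS} therefore gives
$\sum_i\|\zeta_i\Psi\|_h^2=\|\Psi\|_h^2+\frac12\sum_i\|\,|\nabla\zeta_i|\hat\Psi\|^2\le(1+C\kappa^{-4})\|\Psi\|_h^2$.
In the sector $J=j$, write $\zeta_1\hat\Psi=(2\pi p)^{-1/2}e^{ij\varphi}(fu+\tilde f\sigma_zu)$, where $u(\varphi)=(e^{-i\varphi/2},e^{i\varphi/2})^T/\sqrt2$. Then
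\begin{align}
2\|\zeta_1\Psi\|_h^2&=\int dp\Big[|f'|^2+|\tilde f'|^2+(p-\kappa)^2|f|^2+(p+\kappa)^2|\tilde f|^2+\frac{j^2(|f|^2+|\tilde f|^2)-2j\,{\rm Re}\,\bar f\tilde f}{p^2}\Big]\nonumber\\
&\ge\int dp\Big[|f'|^2+(p-\kappa)^2|f|^2+\kappa^2|\tilde f|^2+\Big(1-\frac4{\kappa^4}\Big)\frac{j^2(|f|^2+|\tilde f|^2)}{p^2}\Big].
\label{radial}
\end{align}
Replace $j^2$ by $\min(j^2,\kappa^2)$ and use $p^{-2}\ge\kappa^{-2}-2(p-\kappa)/\kappa^3$. The form for $f$ becomes a displaced oscillator, and min-max gives the lower bounds. The trial function $f=\zeta_1e^{-(p-\kappa)^2/2}$, $\tilde f=0$, gives the upper bound.

As in Ref.~\cite{Chen}, we associate with a ring amplitude $a(\varphi)=\sum a_je^{ij\varphi}$, $j$ half-integer, the spinor
\[
\Psi_a({\bf r})=\frac{\sqrt\kappa}{\pi^{1/4}}e^{-r^2/2}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,a(\varphi)u(\varphi)e^{i\kappa{\bf r}\cdot{\bf e}_\varphi}=\sum_ja_j\chi_j,
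\]
where ${\bf e}_\varphi=(\cos\varphi,\sin\varphi)$. Differentiation gives $h\chi_j=(\frac12+j\sigma_z)\chi_j$~\cite{Zhou}. Gaussian integration gives
\[
\|\chi_j\|^2=\frac\kappa{2\sqrt\pi}\int_{-\pi}^\pi\cos(jt)\cos\frac t2\;e^{-\kappa^2\sin^2(t/2)}dt=1+O(j^2/\kappa^2).
\]
The same integral with two sines in place of the cosines equals $\langle\chi_j,\sigma_z\chi_j\rangle=O(j/\kappa^2)$. Thus $\cK[\chi_j]\le Cj^2$. The spectral gap then implies $\|\chi_j-\phi_j\|_h\le C|j|/\kappa$, for a suitable phase of $\phi_j$.

For any $\Psi$ we now set $a_j=\langle\phi_j,\Psi\rangle$, $|j|\le\kappa$. Since different sectors are orthogonal,
\begin{equation}
\cK\ge\tfrac12(1-C\kappa^{-2})\|a'\|^2,\qquad
\Big\|\Psi-\sum a_j\phi_j\Big\|_h+\|\Psi-\Psi_a\|_h\le C\sqrt\cK/\kappa.
\label{proj}
\end{equation}
The Hausdorff-Young and H\"older inequalities, with $\int[1+(p-\kappa)^2]^{-2}d^2p\le C\kappa$, give $\|\cdot\|_4\le C\kappa^{1/4}\|\cdot\|_h$. Hence $\|\Psi-\Psi_a\|_4\le C\sqrt\cK\,\kappa^{-3/4}$. A low state has $\cK\le3\Gamma\ell$ and $G\|\Psi\|_4^3\le C\Gamma\ell^{3/4}$. For $\Gamma\le\kappa^{4/3}$ it therefore obeys
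\begin{equation}
\cE[\Psi]\ge\tfrac12\|a'\|^2+G\Lambda(a)-C\Gamma\varepsilon_1,\qquad
\Lambda(a)\equiv\tfrac{\pi^2}2\|\Psi_a\|_4^4,\qquad
\varepsilon_1=\frac{\Gamma^{1/2}\ell^{5/4}}{\kappa^{3/4}}.
\label{reduce}
\end{equation}
Conversely, if $\|a\|=1$ and $\frac12\|a'\|^2+G\Lambda(a)\le3\Gamma\ell$, this expression equals the energy of $\sum a_j\phi_j$ up to the same error.

\paragraph{Interactions on the ring.}
We combine opposite momenta into a spinor $q$, and define its density and pseudo-spin:
\[
q(\varphi)=\frac1{\sqrt2}\begin{pmatrix}a(\varphi)\\ \bar a(\varphi+\pi)\end{pmatrix},\qquad
\rho=q^\dagger q,\qquad\bS=q^\dagger\btau q,
\]
with $\btau$ the Pauli matrices. This is the Hopf map, commonly applied to the spinor in real space~\cite{Zhou}. We have $|\bS|=\rho$, $\|q\|=\|a\|$ and $\|q'\|=\|a'\|$. Since $q(\varphi+\pi)=i\tau_y\bar q(\varphi)$, only even harmonics occur in $\rho$ and only odd ones in $\bS$.

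Let
\[
\Lambda_0=\ln(\sqrt8\,\kappa)+\frac{\gamma_E}2,\qquad H_m=\int_0^{\pi/2}\cot\beta\,\sin^2(m\beta)\,d\beta,
\]
where $\gamma_E$ is Euler's constant. For $m\ge0$ one finds $H_{m+1}-H_m=1/(2m')$, with $m'$ the odd one of $m$ and $m+1$. Thus $H_1=1/2$, $H_3=7/6$, $H_{2n}=1+\frac13+\dots+\frac1{2n-1}$, and $H_m=\frac12[\ln(2m)+\gamma_E]+o(1)$.

Our central formula is the following. If $a$ contains only $|j|\le K\le\kappa$, then
\begin{equation}
\Lambda(a)=\Lambda_0\|\rho\|^2-\sum_mH_m\left(3|\rho_m|^2+|\bS_m|^2\right)
+O\!\left(\eta\|\rho\|^2+\sqrt\eta\,\|\rho\|\,\|\rho-\rho_0\|\right),
\label{ring}
\end{equation}
with $\eta=K^4\ell^2/\kappa^2+1/\kappa$.

To derive it we use the momentum transfer as integration variable, a classical device of Fourier restriction theory~\cite{Zygmund}. Write the two angles in $|\Psi_a|^2$ as $\theta\pm\beta$. The transfer is ${\bf k}=k\,{\bf e}_{\theta+\pi/2}$ with $k=2\kappa\sin\beta$, and the spin overlap $\cos\beta$ equals $(2\kappa)^{-1}dk/d\beta$. Mapping $\beta<0$ to $\beta>0$ by $\theta\to\theta+\pi$, we obtain
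\begin{equation}
|\Psi_a|^2=\frac{e^{-r^2}}{2\pi^{5/2}}\int_0^{2\kappa}\!dk\int_0^{2\pi}\!d\theta\,D_\beta(\theta)e^{i{\bf k}\cdot{\bf r}},\qquad
D_\beta(\theta)=q^\dagger(\theta-\beta)\,q(\theta+\beta).
\label{dens}
\end{equation}
Let $\vartheta\in[-\pi,\pi]$ be the angle from ${\bf k}$ to ${\bf k}'$, let $R_\vartheta$ be the shift of $\theta$ by $\vartheta$, and let $d\mu=(8\pi)^{-1}e^{-|{\bf k}-{\bf k}'|^2/8}dk\,dk'd\vartheta$ for $k,k'<2\kappa$. Squaring Eq.~\eqref{dens} and integrating gives, exactly,
\begin{equation}
\Lambda=\int d\mu\,{\rm Re}\langle D_\beta,R_\vartheta D_{\beta'}\rangle
=\int_0^{2\kappa}\omega(k)\|D_\beta\|^2dk-\frac12\int d\mu\,\|D_\beta-R_\vartheta D_{\beta'}\|^2.
\label{exact}
\end{equation}

The marginal $\omega$ of $\mu$ is a Gaussian average of $1/k'$ over the disk $k'<2\kappa$. Hence $\omega\le C/(1+k)$, and for $k\ge1$
\[
\omega(k)=k^{-1}+O\!\left(k^{-3}+\kappa^{-1}e^{-(2\kappa-k)^2/16}\right).
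\]
Without the restriction to the disk, $\omega=\int_0^\infty J_0(kr)e^{-2r^2}dr$. Using $\int_0^\infty J_0(x)\ln x\,dx=-\gamma_E-\ln2$, we get $\int_0^{2\kappa}\omega\,dk=\Lambda_0+O(1/\kappa)$. Since $\|D_\beta\|\le\|\rho\|$, every $a$ satisfies
\begin{equation}
\Lambda(a)\le(\ell+C)\|\rho\|^2.
\label{crude}
\end{equation}
In particular, the trial state $\chi_{1/2}$ shows that $\cE_0\le2\Gamma\ell$, so ground states are low.

For the first term of Eq.~\eqref{exact} we use $|D_\beta|^2=\frac12(\rho_+\rho_-+\bS_+\cdot\bS_-)$, where $\pm$ denotes the argument $\theta\pm\beta$. It gives
\[
\|D_\beta\|^2=\|\rho\|^2-\sum_m\left(|\rho_m|^2+|\bS_m|^2\right)\sin^2m\beta.
\]
In the sum we replace $\omega\,dk$ by $dk/k=\cot\beta\,d\beta$, which produces $H_m$. Since $\sin^2m\beta\le\min(1,CK^2k^2/\kappa^2)$, the error is $O(K^2\ell/\kappa^2+1/\kappa)\|\rho\|^2$.

For the second term, write
\[
D_\beta-R_\vartheta D_{\beta'}=(1-R_\vartheta)\rho+X,\qquad X=(1-R_\vartheta)(D_\beta-D_0)+R_\vartheta(D_\beta-D_{\beta'}).
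\]
Bernstein's inequality, $\|q'\|_4\le K\|q\|_4$, gives $\|\partial_\beta D_\beta\|\le2K\|\rho\|$. As $D_\beta$ has degree at most $2K$, it follows that $\|X\|\le(4K^2|\vartheta|\beta+2K|\beta-\beta'|)\|\rho\|$. From $k|\vartheta|\le\pi|{\bf k}-{\bf k}'|$ and $\beta=\arcsin(k/2\kappa)$ we have
\[
|\vartheta|\beta\le\frac{C|{\bf k}-{\bf k}'|}\kappa,\qquad|\beta-\beta'|^2\le\frac{C(1+|k-k'|)^2}{\kappa(1+2\kappa-k)}.
\]
Thus $\int d\mu\,\|X\|^2\le CK^4\ell\kappa^{-2}\|\rho\|^2$. By Cauchy-Schwarz, the cross term between $X$ and $(1-R_\vartheta)\rho$ is within the error of Eq.~\eqref{ring}.

What remains is $\sum_m|\rho_m|^2\int d\mu\,(1-\cos m\vartheta)$. Extending $k$ and $k'$ to infinity changes each integral by $O(m^2/\kappa^2)$. For even $m$ the extended integral is
\[
\int_0^\pi\frac{\pi-\vartheta}{\pi\sin\vartheta}(1-\cos m\vartheta)\,d\vartheta=\int_0^\pi\frac{\sin^2(m\vartheta/2)}{\sin\vartheta}\,d\vartheta=2H_m.
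\]
This proves Eq.~\eqref{ring}.

\paragraph{Half-vortex energies.}
For $a=e^{ij\varphi}$ we have $\rho=1$, and $\bS$ winds $2j$ times around a great circle. Moreover $D_\beta=\cos2j\beta$ does not depend on $\theta$, so the error in Eq.~\eqref{ring} is only $O(j^2\ell/\kappa^2+1/\kappa)$. By Eqs.~\eqref{kramers}, \eqref{proj} and \eqref{reduce}, every low HV($j$) state satisfies
\begin{equation}
\cE\ge e_j-C\Gamma\varepsilon_1,\qquad e_j=\frac{j^2}2+G(\Lambda_0-H_{2j}).
\label{ej}
\end{equation}
Consecutive values differ by
\begin{equation}
e_{j+1}-e_j=\Big(j+\frac12\Big)\Big[1-\frac G{2j(j+1)}\Big].
\label{step}
\end{equation}

From now on $j$ denotes a value that minimizes $e_j$, so that $|G-2j^2|\le2j$. The trial state $\phi_j$ gives $\cE_0\le e_j+C\Gamma\varepsilon_1$. Let $s=1-|G-2j^2|/2j\in[0,1]$ measure the distance to the nearest crossing. By Eq.~\eqref{step}, the first step away from $j$ in either direction costs at least $s/3$, and the $\nu$-th step at least $\nu-1$. Therefore
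\begin{equation}
e_{j\pm\nu}-e_j\ge\tfrac14\max(s\nu^2,\nu^2-1).
\label{gap}
\end{equation}

\paragraph{Lower bound for arbitrary states.}
Set
\[
\varepsilon=\ell^2(\Gamma/\kappa)^{2/3},\qquad K=\lceil\Gamma^{1/6}\kappa^{1/3}\rceil,\qquad\lambda=\tfrac13\ln(\kappa/\Gamma),
\]
and assume $\varepsilon\le1$. Then $\varepsilon_1$ and $\eta$ are $O(\varepsilon)$, $j\le K$, and $\lambda\ge\ln\ell$ is large.

Given a low state, we first remove its high harmonics. Let $w$ be an even probability density whose Fourier transform $\hat w$ is smooth and supported in $[-1,1]$, and put $\tilde a_{j'}=\hat w(j'/K)a_{j'}$. The spinor $\Psi_{\tilde a}$ is an average of rotated copies of $\Psi_a$, so neither $\Lambda$ nor $\|a'\|$ increases. Since $0\le1-\hat w(x)\le C\min(1,x^2)$, both $1-\|\tilde a\|^2$ and $\|a-\tilde a\|^2$ are $O(\Gamma\ell/K^2)=O(\varepsilon/\ell)$. For $b=\tilde a/\|\tilde a\|$ we thus have
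\begin{equation}
\cE[\Psi]\ge\tfrac12\|b'\|^2+G\Lambda(b)-C\Gamma\varepsilon,\qquad\Big\|\Psi-\sum b_{j'}\phi_{j'}\Big\|^2\le C\varepsilon.
\label{smooth}
\end{equation}
Now let $q$, $\rho$ and $\bS$ be built from $b$.

Next we express the kinetic term through $\bY=\bS/|q|$. This vector is Lipschitz, has only odd harmonics, and satisfies $\|\bY\|=1$. Let ${\bf n}=\bS/\rho$ and $\cA={\rm Im}(q^\dagger q')/|q|$. Differentiating $({\bf n}\cdot\btau)q=q$ gives, away from the finitely many zeros of $q$, the orthogonal decomposition
\begin{equation}
q'=(|q|'+i\cA)\frac q{|q|}-\frac i2({\bf n}\times{\bf n}')\cdot\btau\,q.
\label{lift}
\end{equation}
Since $|\bY'|^2=(|q|')^2+\rho|{\bf n}'|^2$, it follows that
\begin{equation}
\tfrac12\|b'\|^2=\sum_m\frac{m^2}8|\bY_m|^2+\tfrac38\||q|'\|^2+\tfrac12\|\cA\|^2.
\label{kin}
\end{equation}

For the interaction, let $\nu_m=\big||m|/2-j\big|$ and $\cN=\sum_m\nu_m^2|\bY_m|^2$. Define a Fourier multiplier on odd $m$ by $U_m=\max(H_m-H_{2j},-1)$ for $|m|\le2K$, and $U_m=0$ otherwise. It obeys $U_m\le H_{2K}-H_{2j}$ and $|U_m|\le C\nu_m/j$. Furthermore,
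\begin{equation}
\frac{m^2}8-\frac{j^2}2-GU_m\ge\tfrac14\max(s\nu_m^2,\nu_m^2-1).
\label{symbol}
\end{equation}
Where $U_m=H_m-H_{2j}$, this is Eq.~\eqref{gap}. For $|m|>2K$ the left side is at least $\nu_m^2/2$. The same holds where $U_m=-1$, because then $j\ge7/2$, $G\ge j^2$ and $\nu_m<j$.

We have $|\bS-\bY|\le|\rho-1|$ pointwise, and $\bS$ has degree at most $2K$. Expanding $\langle\bS,U\bS\rangle$ around $\bY$ therefore gives
\[
\sum_mH_m|\bS_m|^2\le H_{2j}\|\rho\|^2+\langle\bY,U\bY\rangle+\frac Cj\sqrt\cN\,\|\rho-1\|+(H_{2K}-H_{2j})\|\rho-1\|^2.
\]
Insert this in Eq.~\eqref{ring}, and use $\|\rho\|^2=1+\|\rho-1\|^2$ and $\sum H_m|\rho_m|^2\le H_{2K}\|\rho-1\|^2$. The coefficient of $\|\rho-1\|^2$, errors included, is at least $\Lambda_0-4H_{2K}-C\ge\lambda-C$. The mixed term is at most $\frac\lambda2\|\rho-1\|^2+C\cN/(\lambda j^2)$, and $G\le6j^2$. Together with Eqs.~\eqref{smooth}, \eqref{kin} and \eqref{symbol}, this shows that every low state satisfies
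\begin{equation}
\cE[\Psi]-e_j+C\Gamma\varepsilon\ \ge\ \tfrac14\max(s\cN,\cN-1)-\frac{C\cN}\lambda+\tfrac38\||q|'\|^2+\tfrac12\|\cA\|^2+\frac{G\lambda}4\|\rho-1\|^2.
\label{master}
\end{equation}
Physically, the large logarithm $\lambda$ makes $\rho$ rigid, and the pseudo-spin then selects its cheapest harmonic.

\paragraph{HV($j$) phases.}
{\bf Result 1.} {\it There is a constant $C_0$ such that, if $g\le\kappa^{-15/8}$ and
\begin{equation}
\left|\frac{g\kappa^2}{\pi^2}-2j^2\right|\le2j\left(1-\frac{C_0}{\ln\kappa}\right),
\label{range}
\end{equation}
then the ground state is exactly an HV($j$) state. It is unique up to the transformations \eqref{kramers}.}

Here $\Gamma\le\kappa^{1/8}$, $\lambda\ge\ell/4$ and $s\ge C_0/\ell$. For large $C_0$, Eq.~\eqref{master} gives, for any low state,
\[
\Delta^2\equiv\cN+\||q|'\|^2+\|\cA\|^2\le C\ell\left(\cE[\Psi]-\cE_0+\Gamma\varepsilon\right).
\]

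We first show that the weight of $b$ outside the harmonics $\pm j$ is at most $Cj^2\Delta^2$. We may assume that $\Delta$ is small, so that $|q|=1+O(\Delta)$ uniformly. Let $\bY_*={\bf v}_1\cos2j\varphi+{\bf v}_2\sin2j\varphi$ be the part of $\bY$ with $|m|=2j$. The definition of $\cN$ gives $\|\bY-\bY_*\|_\infty\le C\Delta$ and $\|\bY'-\bY_*'\|\le Cj\Delta$. Thus $|\bY_*|=1+O(\Delta)$ everywhere, which makes ${\bf v}_1$ and ${\bf v}_2$ orthonormal up to $O(\Delta)$. Let ${\bf v}$ be the unit vector along ${\bf v}_1\times{\bf v}_2$. Then ${\bf n}\times{\bf n}'=\bY\times\bY'/\rho$ equals $2j{\bf v}$ up to $O(j\Delta)$ in $L^2$, and Eq.~\eqref{lift} gives $\|q'+ij({\bf v}\cdot\btau)q\|\le Cj\Delta$. In Fourier space this implies $\sum(|j'|-j)^2|b_{j'}|^2\le Cj^2\Delta^2$, as claimed.

Let $\Pi$ be the projector onto the span of $\phi_{\pm j}$. Since $j^2\le C\Gamma$, all low states satisfy
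\begin{equation}
\|(1-\Pi)\Psi\|^2\le C\Gamma\ell\left(\cE[\Psi]-\cE_0+\Gamma\varepsilon\right).
\label{stab}
\end{equation}

We now turn this approximate statement into an exact one. Take a ground state $\Psi$, and let $V$ be the complex span of $\Psi$ and $T\Psi$. All unit vectors of $V$ are ground states. By Eq.~\eqref{stab}, the projector onto $V$ differs from $\Pi$ by $O(\delta_0)$, where $\delta_0^2=\Gamma^2\ell\varepsilon\ll1$.

Suppose that some ground state lies outside $V$. It is then the member $t=t_0$ of a family
\[
\Psi_t=\frac{\Psi_0+t\xi}{\sqrt{1+t^2}},\qquad\Psi_0\in V,\quad\xi\perp V,\quad\|\Psi_0\|=\|\xi\|=1,
\]
and Eq.~\eqref{stab} gives $0<t_0\le C\delta_0$. The function $(1+t^2)^2(\cE[\Psi_t]-\cE_0)$ is a nonnegative polynomial of degree at most four, and it vanishes at $0$ and $t_0$. Hence
\begin{equation}
(1+t^2)^2(\cE[\Psi_t]-\cE_0)=(\cE[\xi]-\cE_0)\,t^2(t-t_0)^2.
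\label{quartic}
\end{equation}

To bound $\cE[\xi]$, let $n_t=|\Psi_t|^2$ and let $\mu_0$ be the chemical potential of $\Psi_0$. The Gross-Pitaevskii equation $(h+gn_0-\mu_0)\Psi_0=0$ gives
\[
0=E[\Psi_{t_0}]-E[\Psi_0]=\frac{t_0^2}{1+t_0^2}\langle\xi,(h+gn_0-\mu_0)\xi\rangle+\frac g2\|n_{t_0}-n_0\|^2.
\]
Therefore $\cK[\xi]\le\kappa^2(\mu_0-\frac12)\le2\cE_0\le4\Gamma\ell$. The ring amplitude $a$ of $\xi$ has $\|\rho\|^2\le\|a\|_\infty^2\le C\|a'\|\le C\sqrt{\Gamma\ell}$. Equations \eqref{proj} and \eqref{crude} then give $\cE[\xi]\le C(\Gamma\ell)^{3/2}$.

Choose $t=A\delta_0$, with $A$ a large constant. By Eq.~\eqref{quartic},
\[
\frac{\cE[\Psi_t]-\cE_0}{\Gamma\varepsilon}\le CA^4\Gamma^{9/2}\ell^{7/2}\varepsilon\le CA^4\ell^{11/2}\kappa^{-1/48}\le1
\]
for large $\kappa$. So $\Psi_t$ is low, and Eq.~\eqref{stab} gives $\|(1-\Pi)\Psi_t\|\le C\delta_0$ with $C$ independent of $A$. But $\xi\perp V$ implies $\|(1-\Pi)\Psi_t\|\ge(A/2-C)\delta_0$. For large $A$ this is a contradiction.

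Thus $V$ contains all ground states, and it is therefore invariant under rotations. It is spanned by an eigenstate of $J$ and its time reverse. Their eigenvalues are $\pm j$, because $V$ is close to the range of $\Pi$. This proves Result 1.

\paragraph{Intermediate phase.}
Condition \eqref{range} omits a fraction $O(1/\ln\kappa)$ of each interval between crossings. At the first crossing this cannot be avoided.

{\bf Result 2.} {\it For $\frac32-\frac1{9\ln\kappa}\le G\le\frac32$, no ground state is a half-vortex.}

Consider the quadrupolar deformation $a=e^{i\varphi/2}(\sqrt{1-x^2-y^2}+xe^{2i\varphi}+ye^{-2i\varphi})$, with small real $x$ and $y$. It has $\rho=|a|^2$, $S_z=0$ and $S_x+iS_y=-i\bar a^2$. Up to errors that vanish as a power of $\kappa$, Eqs.~\eqref{reduce} and \eqref{ring} give for the state $\sum a_{j'}\phi_{j'}$
\[
\cE-e_{1/2}=\Big(3-\frac{8G}3\Big)x^2+y^2+B(x+y)^2+O\big(\ell(x^4+y^4)\big),
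\]
where $B=G(2\Lambda_0-7)=3\ell+O(1)$. For $y=-Bx/(1+B)$, the quadratic part is
\[
\Big(4-\frac{8G}3-\frac1{1+B}\Big)x^2\le-\Big(\frac1{27}-o(1)\Big)\frac{x^2}\ell.
\]
Taking $x=c/\ell$ with small $c$, we find $\cE_0\le e_{1/2}-c'\ell^{-3}$ with $c'>0$. Since $e_{1/2}$ is the smallest $e_j$ for $G\le3/2$, Eq.~\eqref{ej} excludes every half-vortex.

\paragraph{Large windings.}
Let $P(\varphi)$ be the distribution of momentum directions in a ground state, normalized to mean one.

{\bf Result 3.} {\it Let $\kappa\to\infty$ with $g\kappa\ln^3\kappa\to0$. Then $E_0=\frac12+e_j/\kappa^2+o(g+\kappa^{-2})$, and $\frac12[P(\varphi)+P(\varphi+\pi)]\to1$ in $L^1$. If also $g\kappa^2\to\infty$, then}
\begin{equation}
E_0=\frac12+\frac g{4\pi^2}\left[1+\ln\frac{8\pi^2\kappa^2}g\right]+o(g).
\label{law}
\end{equation}

In this limit $\varepsilon\to0$ and $\lambda\to\infty$. The first two terms on the right of Eq.~\eqref{master} sum to at least $-C/\lambda$. With the upper bound from $\phi_j$, this gives $\cE_0=e_j+o(\Gamma)$. Equation \eqref{law} follows from $j^2\sim G/2$ and the expansion of $H_m$.

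Equation \eqref{master} also gives $\||q|'\|^2+G\|\rho-1\|^2=o(\Gamma)$. Each of these norms controls $\||q|-1\|$, so $\rho=\frac12[|b(\varphi)|^2+|b(\varphi+\pi)|^2]\to1$ in $L^1$. Moreover $\|\Psi-\Psi_b\|\to0$. In momentum space $\Psi_b$ is the ring amplitude $bu$ convolved with a unit Gaussian. The convolution averages over angles of order $1/\kappa$, and changes $bu$ by $O(K/\kappa)$ in $L^2$. Hence $P-|b|^2\to0$ in $L^1$, which completes the proof.

Result 3 rules out lattices and stripes in this range. The next result shows that the range is optimal up to the logarithm.

{\bf Result 4.} {\it There are constants $g_0,C_1>0$ such that, for $\kappa^{-2}\le g\le g_0$,
\begin{equation}
E_0\le\frac12+\frac{3g}{4\pi^2}\ln\frac1g+Cg.
\label{upper}
\end{equation}
For $C_1/\kappa\le g\le\kappa^{-2/3}$, no ground state is a half-vortex.}

Let $N=\lceil\kappa\sqrt g\rceil$ and $\Psi=(2N)^{-1/2}\sum_{|j'|<N}e^{i\alpha_{j'}}\chi_{j'}$, with independent uniform phases. For all phases, $\|\Psi\|^2=1+O(g)$ and $\cK\le Cg\kappa^2$. Since $\chi_{-j'}$ equals $T\chi_{j'}$ up to a phase, the mean of $\Psi\Psi^\dagger$ is $\bar n/2$ times the unit matrix, where $\bar n$ is the mean density. The mean of $|\Psi|^4$ is thus at most $\frac32\bar n^2$, the sum of the direct and exchange terms.

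The density $\bar n$ has the form \eqref{dens} with $D_\beta=\sin(2N\beta)/(2N\sin\beta)$, so $|D_\beta|\le\min(1,\kappa/Nk)$. Equation \eqref{exact} gives $\frac{\pi^2}2\int\bar n^2\le\ln(\kappa/N)+C$. Some choice of phases does at least as well as the mean, and this proves Eq.~\eqref{upper}.

For $G\ge1$, the smallest $e_j$ is $G[\ell-\frac14\ln G+O(1)]$. By Eq.~\eqref{ej}, for $g\le\kappa^{-2/3}$ any low half-vortex lies above the bound \eqref{upper} by at least $\frac g{2\pi^2}[\ln(g\kappa)-C]$. This is positive for $g\ge C_1/\kappa$.

\paragraph{Lattice phase.}
{\bf Result 5.} {\it Let $\kappa^{-2}\le g\le g_0$ and $\delta=\max\{\sqrt{g\ln(1/g)},\kappa^{-1/2}\}$. In a ground state, no arc of momentum directions of length $\delta$ holds more than a fraction $C[\delta\ln(1/g)]^{1/3}$ of the atoms.}

Equation \eqref{upper} gives $\|\Psi\|_4^4\le C\ln(1/g)$ and $\cK\le C\kappa^2\delta^2$. Summing Eq.~\eqref{radial} over the sectors then gives $\|L_z\zeta_1\Psi\|\le C\kappa\delta$. Center the arc on the $p_x$ axis. Take a smooth cutoff $z$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$, and define
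\[
\hat\psi=z(p_y/\kappa\delta)\,z\big(10(p_x-\kappa)/\kappa\big)\,\hat\Psi.
\]
The fraction of atoms in the arc is at most $\|\psi\|^2+C\kappa^{-2}$. The filter is a convolution with a kernel of bounded $L^1$ norm, so $\|\psi\|_4\le C\|\Psi\|_4$.

On the support of the filter, $\zeta_1=1$ and $|\sin\varphi|\le C\delta$. Using $\partial_{p_y}=\sin\varphi\,\partial_p+p^{-1}\cos\varphi\,\partial_\varphi$, we get $\|x\psi\|\le C$ and
\[
\|y\psi\|\le\frac C{\kappa\delta}+C\delta\|r\Psi\|+\frac C\kappa\|L_z\zeta_1\Psi\|\le C\delta.
\]
Apply H\"older's inequality inside the rectangle $|x|\le R$, $|y|\le R\delta$, and Chebyshev's inequality outside it. This gives $\|\psi\|\le C[R^2\delta\ln(1/g)]^{1/4}+C/R$. The choice $R=[\delta\ln(1/g)]^{-1/6}$ proves Result 5.

At fixed $g$, the peaks of the lattice ansatz of Ref.~\cite{Sinha} have angular width $O(1/\kappa)$. For large $\kappa$, Result 5 requires at least $c\,g^{-1/6}[\ln(1/g)]^{-1/2}$ such peaks to hold half of the atoms. For small $g$ this excludes the six-peak lattice, its three-peak counterpart~\cite{Chen}, and the stripe.

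\paragraph{Phase diagram.}
At large $\kappa$, increasing $g$ takes the condensate through at least $c\kappa^{1/16}$ half-vortex phases. The change from HV($j$) to HV($j+1$) occurs at
\begin{equation}
g_j=\frac{2\pi^2}{\kappa^2}\left[j(j+1)+O\Big(\frac j{\ln\kappa}\Big)\right],\qquad
\kappa^2g_j\to\frac{3\pi^2}2,\ \frac{15\pi^2}2,\ \frac{35\pi^2}2,\ \dots
\end{equation}
The first value identifies the numerical coefficient $2.35$ of Ref.~\cite{Sinha} as $3\pi/4=2.356\ldots$. The first transition passes through states of broken rotational symmetry, over a relative width of order $1/\ln\kappa$. Half-vortices give the ground-state energy for $g\ll1/(\kappa\ln^3\kappa)$, and they have been overtaken at $g=C_1/\kappa$.

These statements are asymptotic, and our estimates give no useful numerical threshold for $\kappa$. Equation \eqref{ring} suggests why simulations at $\kappa=15$ and $20$~\cite{Sinha,Chen} found a lattice directly after HV(3/2). The coefficient $\Lambda_0-3H_6$ of the sixfold harmonic of $\rho$ is negative for $\kappa\le26$, so the rigidity behind the cascade has not yet developed there.

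\paragraph{Conclusions.}
For strong SOC the weakly interacting trapped condensate has an unbounded number of half-vortex phases, with explicit boundaries, and the six-peak lattice does not extend to arbitrarily weak coupling. Several questions remain open. We proved exact half-vortex symmetry only for $g\le\kappa^{-15/8}$. Beyond this, for $g\ll1/(\kappa\ln^3\kappa)$, we determined only the energy and the symmetrized distribution of momentum directions. We have not identified the ground state inside the transition windows or for $g\gg1/\kappa$, and we have not treated the stripe regime $g\gtrsim1$ or spin-dependent interactions.

\end{document}
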